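# Pitch Perception of Complex Sounds: Exact Locking to the Residue in Oscillator Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Two partials near the harmonics $k$ and $k+1$ of a missing fundamental evoke a pitch close to $(\omega_1+\omega_2)/(2k+1)$. González et al. identified this frequency with a three-frequency resonance of a forced oscillator. Their argument ranks resonances inside an interval that shrinks to a point as the sound becomes harmonic, and it does not show that any fixed system follows the measured pitch-shift lines. In the standard phase model a single oscillator, generically, does not. We prove that three coupled oscillators with suitable input lags do. They lock exactly, from every initial state and at every level, on a plateau that stays open at zero mistuning. A larger network locks to any prescribed generalized Farey fraction of any number of partials, including the least-squares pitch, and its plateau width is given by Bessel functions. Finally, without averaging, one fixed network of six oscillators selects the harmonic number itself and traces any finite number of pitch-shift lines, apart from arbitrarily narrow gaps between them.

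## 1 Introduction

A sound keeps its pitch when its fundamental is removed [1]. Helmholtz ascribed this residue pitch to a difference tone [2], but the residue moves when all the partials are shifted together, and the difference tone does not [3]. The main quantitative accounts of the shift that concern us are the following.

— Goldstein [4] proposed a central processor that fits a harmonic template to the partials by weighted least squares.

— González et al. [5] proposed that the residue is the resonance $(\omega_1+\omega_2)/(2k+1)$, the mediant of $\omega_1/k$ and $\omega_2/(k+1)$. Cartwright, González and Piro [6] supported with simulations and electronic experiments the hypothesis that it is the widest resonance between these two.

— Chialvo et al. [7] found the same law, and an extension to $N$ equally spaced partials, in the most probable firing rate of a noisy threshold device. Balenzuela and García-Ojalvo [8] observed it in simulations of three noisy neurons.

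— Martignoli and Stoop [9] found the pitch shift in the local responses of a cochlear model built from Hopf amplifiers.

As far as we know, no system has been proved to stay on the mediant resonance along a pitch-shift line with its parameters held fixed. We give such systems here. Their oscillators receive the sound linearly and are coupled diffusively. We obtain existence on open sets of parameters, and do not claim that a typical network behaves in this way.

Section 2 states what the experiments require. Section 3 treats one, three and many oscillators near a given harmonic series. Section 4 constructs a network for the whole pitch-shift diagram, and section 5 discusses the scope of the results.

## 2 Residue Behaviour

In a pitch-shift experiment the two lowest partials are

$$\omega_1=k\omega_0+\Delta,\qquad \omega_2=(k+1)\omega_0+\Delta .$$

With $q=2k+1$, the pitch predicted in [5] is

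$$P=\frac{\omega_1+\omega_2}{q}=\omega_0+\frac{2\Delta}{q}. \tag{1}$$

Its slope lies between $1/k$ and $1/(k+1)$, and it falls when the spacing is enlarged at fixed $\omega_2$. These features account for the first and second pitch-shift effects in the data of [3], as described in [5,6].

Each measured line passes through $\Delta=0$ and extends to both sides. A mechanism for (1) should therefore hold it on an interval of $\Delta$ containing zero, without retuning. The ordering of resonances cannot guarantee this, since the distance between $\omega_1/k$ and $\omega_2/(k+1)$ is only $|\Delta|/(k(k+1))$.

We say that oscillators with phases $\theta_i\in\mathbb R$ are **locked to $P$** if, for every solution, all the differences $\theta_i(t)-Pt$ are bounded for $t\ge0$. The mean frequency is then exactly $P$, whatever the initial state.

## 3 Nonlinear Dynamics of Forced Networks

### 3.1 The model and its barriers

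Consider $M$ oscillators, or cells, obeying

$$\dot\theta_i=\nu+\sum_l K_{il}(\theta_l-\theta_i)+f_i(\theta_i,t)+e_i(t). \tag{2}$$

The couplings $K_{il}=K_{li}\ge0$ form a connected graph. Each $f_i$ is $2\pi$-periodic and uniformly Lipschitz in $\theta_i$. The $e_i$ are arbitrary measurable functions with $|e_i|\le e_0$. They may represent bounded noise, differences between cells, or any bounded perturbation of the equations. Locking with $e_0>0$ is thus structurally stable.

In this section the forcing is

$$f_i(\theta,t)=\sum_{j=1}^N a_j\sin(\omega_jt+\psi_j+\alpha_{ij}-n_j\theta). \tag{3}$$

Partial $j$ has amplitude $a_j>0$, phase $\psi_j$ and harmonic number $n_j$, and reaches cell $i$ with a phase lag $\alpha_{ij}$. This is the usual averaged equation for subharmonic entrainment of a limit cycle [10].

A *lower barrier of frequency $P$* is a Lipschitz function $\theta^-(t)\in\mathbb R^M$ with two properties: each $\theta_i^--Pt$ is bounded, and $\dot\theta_i^-$ is almost everywhere at most the right side of (2) evaluated at $\theta^-$ with $e_i=-e_0$. An *upper barrier* satisfies the reverse inequality with $e_i=+e_0$. We use the standard no-passing principle [11].

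**Lemma.** *A lower barrier of frequency $P$ bounds $\theta_i-Pt$ from below along every solution, and an upper barrier bounds it from above. If both exist, the network is locked to $P$.*

*Proof.* Subtract a common multiple of $2\pi$ from the $\theta_i^-$ so that they start below the solution. Put $D=\max\{0,\max_i(\theta^-_i-\theta_i)\}$. At an index attaining a positive maximum, the coupling contributes a nonpositive amount to $\dot\theta_i^--\dot\theta_i$. Hence $\dot D\le CD$ almost everywhere, where $C$ is a Lipschitz constant of the $f_i$, and so $D\equiv0$. The upper bound is proved in the same way. ∎

In sections 3.2 and 3.3 we take $N=2$, $(n_1,n_2)=(k,k+1)$ and $(a_1,a_2)=(a,b)$.

### 3.2 $M=1$, loss of the mediant

**Proposition.** *Let $M=1$, $e_0=0$ and $|\nu-\omega_0|\ne|a-b|$. For all sufficiently small $\Delta$ of at least one sign, no solution has mean frequency $P$.*

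*Proof.* Put $\mu=\nu-\omega_0$, and let $y_1,y_2$ be the arguments of the two sines in (3). The angle $\xi=y_2-y_1$ equals $\omega_0t-\theta$ plus a constant. At $\xi\equiv\pi$ we have $\dot\xi=-\mu-(a-b)\sin y_1$.

If $\mu>|a-b|$, then $\xi$ is bounded above, so the mean frequency is at least $\omega_0$. This exceeds $P$ for $\Delta<0$. The case $\mu<-|a-b|$ is symmetric, with $\Delta>0$.

If $|\mu|<a-b$ and $\Delta$ is small, then $\dot y_1=\Delta-k(\mu+a\sin y_1+b\sin y_2)$ is negative at $y_1\equiv\pi/2$ and positive at $y_1\equiv-\pi/2$. So $y_1$ is bounded and the mean frequency is $\omega_1/k\neq P$. If $|\mu|<b-a$, the same argument gives $\omega_2/(k+1)\neq P$. ∎

### 3.3 $M\ge3$, locking at every level

Give the two partials opposite lags, $\alpha_{i1}=\alpha_i$ and $\alpha_{i2}=-\alpha_i$. Assume that

$$\sum_i\cos\alpha_i=\sum_i\sin\alpha_i=0,\qquad\text{and the }\alpha_i\text{ are not all congruent modulo }\pi. \tag{4}$$

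The smallest example has three cells and $\alpha_i=2\pi i/3$. Measure the level and the total imperfection by

$$A=\frac q2(a+b),\qquad \varepsilon=\frac q2\big(|\nu-P|+|a-b|+e_0\big).$$

**Theorem 1.** *The following statements hold for all phases $\psi_1,\psi_2$.*

*(a) Fix $k$, the couplings, and lags satisfying (4). For every $A>0$ and $V>0$ there is $\varepsilon_0>0$ such that the network is locked to $P$ whenever $|\Delta|\le V$ and $\varepsilon\le\varepsilon_0$.*

*(b) Three cells with $\alpha_i=2\pi i/3$ and $K_{il}=K/3$ are locked to $P$ whenever*

$$\varepsilon+\frac{|\Delta|}{q}\le K\left(\frac{\sqrt3}{6}-\frac{K}{2A}\right). \tag{5}$$

For example, take $\nu=\omega_0$ and $a=b$. By (5), three cells follow the line (1) throughout $|\Delta|\le K/10$, for every $k$ and every level $A\ge4K$, with a margin left for perturbations.

*Proof.* Put $w_i=\tfrac12\big(q\theta_i-(\omega_1+\omega_2)t-\psi_1-\psi_2\big)$. The two arguments in (3) are then $Y_i-w_i$ and $-Y_i-w_i$, where

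$$Y_i=Y+\alpha_i+w_i/q,\qquad Y=vt+\text{const},\qquad v=\Delta/q .$$

Hence $f_i=-(a+b)\cos Y_i\sin w_i+(a-b)\sin Y_i\cos w_i$, and

$$\dot w_i=\sum_lK_{il}(w_l-w_i)-A\cos Y_i\sin w_i+E_i,\qquad |E_i|\le\varepsilon .$$

It suffices to find, for either sign and any constant in $Y$, bounded Lipschitz functions $W_i$ such that

$$\dot W_i+\varepsilon\le\sum_lK_{il}(W_l-W_i)-A\cos(Y+\alpha_i\pm W_i/q)\sin W_i . \tag{6}$$

With the plus sign, $w=W$ is a lower barrier. With the minus sign and $Y$ replaced by $Y+\pi+\pi/q$, $w=\pi-W$ is an upper barrier. Write $c_i=\cos(Y+\alpha_i)$. By (4), $\sum_i c_i=0$, and the $c_i$ never all vanish together.

*Part (b).* Take $W_i=\max(-c_i,0)$. Then $|\dot W_i|\le|v|$, and the mean of the three $W_i$ is $\frac16\sum_l|c_l|\ge\sqrt3/6$. If $W_i=r>0$, then

$$-\cos(Y+\alpha_i\pm r/q)\ge r-r/q\ge 2r/3,\qquad \sin r\ge5r/6 .$$

So for every value $W_i=r\in[0,1]$, the right side of (6) is at least

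$$\frac{\sqrt3}{6}K-Kr+\frac A2r^2\ \ge\ \frac{\sqrt3}{6}K-\frac{K^2}{2A}.$$

Thus (5) implies (6).

*Part (a).* Let $B(Y)$ be the linearization of the right side of (6) at $W=0$. Since $\sum c_i=0$, every positive vector $p$ satisfies

$$\sum_i\frac{(Bp)_i}{p_i}=\sum_{i<l}K_{il}\left(\frac{p_l}{p_i}+\frac{p_i}{p_l}-2\right)\ge0, \tag{7}$$

with equality only if all the $p_i$ are equal. We claim that for each real $v_0$ there are $\lambda>0$ and a smooth, positive, $2\pi$-periodic vector $p(Y)$ with

$$v_0\,p'+\lambda p\le Bp. \tag{8}$$

If $v_0=0$, let $p(Y)$ be the normalized Perron eigenvector of $B(Y)$. It is smooth because its eigenvalue $\lambda(Y)$ is simple. The sum (7) equals $M\lambda(Y)$. If it vanished, the $p_i$ would be equal, and $Bp=0$ would force every $c_i$ to vanish. Hence $\lambda=\min_Y\lambda(Y)>0$.

If $v_0\ne0$, the periodic system $\dot x=B(v_0t)x$ has a monodromy matrix with positive entries. It therefore has a positive Floquet solution $e^{\lambda t}p(v_0t)$, which gives equality in (8). Dividing by $p_i$, summing over $i$ and averaging over $Y$ shows that $M\lambda$ is the average of (7). If $\lambda=0$, the $p_i$ coincide for every $Y$. Then so do the $c_i$, and they all vanish, which is excluded. This proves the claim.

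Now take $W=\delta\,p(Y)$. By (8), the right side of (6) exceeds $\dot W_i$ by at least

$$\delta\big(\lambda p_i-|v-v_0|\,|p_i'|\big)-O(\delta^2).$$

For a fixed small $\delta$, this has a positive lower bound for all $v$ near $v_0$. Finitely many such neighbourhoods cover $|v|\le V/q$, and the least of their bounds is $\varepsilon_0$. ∎

The growth forced by (7) is known in population dynamics as dispersal-induced growth [12]. Here it makes the states $w\equiv0$ and $w\equiv\pi$ repelling, which traps the phases between them.

The lags need not be built into the input. Take a ring of $M\ge3$ cells with nearest-neighbour coupling and one twist, $\theta_{i+M}=\theta_i+2\pi$, and give every cell *the same* sound. Suppose that $M$ divides $2k+1$. The phases $\theta_i-2\pi i/M$ then obey (2) and (3) with opposite lags $\alpha_i=-2\pi ki/M$. As $k$ is prime to $M$, condition (4) holds, and part (a) applies. Related selection of resonances by a multiphase state occurs in Josephson arrays [13] and in frequency dividers [14].

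### 3.4 $M$ large, any number of partials

Now let $N$, the harmonic numbers and the amplitudes be arbitrary. Choose an integer vector $m$ with coprime entries and $d=m\cdot n>0$. Its generalized Farey fraction is

$$P_m=\frac{m_1\omega_1+\dots+m_N\omega_N}{m_1n_1+\dots+m_Nn_N}.$$

Take $K_{il}=K/M$, and assume that $\rho=\sum_ja_jn_j/K<1$. Define

$$F(s)=\frac{2K}{d}\sum_{h\ge1}\frac{(-1)^{1+h\sum_j m_j}}{h}\prod_{j=1}^NJ_{hm_j}\!\left(\frac{hda_j}{K}\right)\sin hs,\qquad H=\max_sF(s), \tag{9}$$

where the $J$ are Bessel functions. The first sine coefficient of $F$ is at most $4H/\pi$ in modulus, so

$$H\ge\frac{\pi K}{2d}\prod_j\left|J_{m_j}(da_j/K)\right| .$$

In particular, $H>0$ if $da_j<2.4K$ for all $j$.

**Theorem 2.** *For every $\zeta>0$ there are a finite $M$ and lags $\alpha_{ij}$ with the following property. For any frequencies and phases, put*

$$R=\zeta+e_0+\frac{\sum_ja_j|\omega_j-n_jP_m|}{K(1-\rho)} .$$

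*If $|\nu-P_m|\le H-R$, the network is locked to $P_m$. If $|\nu-P_m|>H+R$, no solution has mean frequency $P_m$.*

*For large $M$, the lag vectors may be drawn independently and uniformly from $\mathcal G=\{\alpha\in\mathbb T^N:m\cdot\alpha\equiv0\}$, with probability of success tending to one.*

Here $\mathbb T^N=(\mathbb R/2\pi\mathbb Z)^N$. The theorem identifies $H$ as the exact half-width of the plateau for a large network and small mistunings. The mistunings of the different partials need not be equal.

*Proof.* As in the mean-field theory of pinning [15], we solve for the displacement of one cell from a common phase. Define $U$ on $\mathbb T^N$ by

$$KU(y)=\sum_ja_j\sin\big(y_j-n_jU(y)\big). \tag{10}$$

Since $\rho<1$, the solution is unique, odd and real analytic, and $|\partial_jU|\le a_j/(K(1-\rho))$.

Equation (10) is a Kepler equation with several terms, and Bessel's method [16] gives its Fourier coefficients. Put $g(x)=\sum_j(a_j/K)\sin x_j$. The map $y=x+ng(x)$ is a diffeomorphism of $\mathbb T^N$ with Jacobian $1+n\cdot\nabla g$, and $U(y)=g(x)$. For $z\in\mathbb Z^N$ with $z\cdot n\neq0$, the function $\mathcal E(x)=e^{-\mathrm iz\cdot y(x)}$ satisfies

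$$n\cdot\nabla\mathcal E=-\mathrm i(z\cdot n)(1+n\cdot\nabla g)\,\mathcal E .$$

In particular, $(1+n\cdot\nabla g)\mathcal E$ has mean zero. Writing $\langle\cdot\rangle$ for the mean over $x$ and integrating by parts,

$$\hat U(z)=\big\langle g\,(1+n\cdot\nabla g)\,\mathcal E\big\rangle=\frac{\langle(n\cdot\nabla g)\mathcal E\rangle}{\mathrm i\,z\cdot n}=-\frac{\langle\mathcal E\rangle}{\mathrm i\,z\cdot n}=\frac{(-1)^{1+\sum z_j}}{\mathrm i\,z\cdot n}\prod_jJ_{z_j}\!\left(\frac{(z\cdot n)a_j}{K}\right).$$

Averaging over $\mathcal G$ keeps only the modes $z\in\mathbb Zm$. The average of $KU(y+\alpha)$ over $\mathcal G$ is therefore $F(m\cdot y)$.

Write $\alpha_i=(\alpha_{ij})_j$ for the lag vector of cell $i$. We choose these so that

$$\Phi(y)=\frac KM\sum_iU(y+\alpha_i)\quad\text{satisfies}\quad|\Phi(y)-F(m\cdot y)|\le\zeta\ \text{ for all }y. \tag{11}$$

Random lags achieve this by the law of large numbers and equicontinuity. An explicit choice is the set of $L^{N-1}$ points of $\mathcal G$ whose coordinates are multiples of $2\pi/L$. It keeps the modes $z\in\mathbb Zm+L\mathbb Z^N$. For such a mode outside $\mathbb Zm$, some minor $z_jm_{j'}-z_{j'}m_j$ is a nonzero multiple of $L$. These modes recede to infinity with $L$, so (11) holds for large $L$.

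Now try

$$\theta_i=\Theta(t)+U(y+\alpha_i),\qquad y=\omega t+\psi-n\Theta(t).$$

By (10), the forcing of cell $i$ is $KU(y+\alpha_i)$. The right side of (2), without $e_i$, is therefore $\nu+\Phi(y)$, the same for every cell.

Take $\Theta=P_mt+c$. Then $m\cdot y$ is constant, with a value that we can select through $c$, and $|\dot\theta_i-P_m|\le R-\zeta-e_0$. If $|\nu-P_m|\le H-R$, the choice $F(m\cdot y)=H$ gives a lower barrier and the choice $F(m\cdot y)=-H$ gives an upper barrier.

If $\nu-P_m>H+R$, then $\Theta=(P_m+\delta)t$ gives a lower barrier of frequency $P_m+\delta$ for small $\delta>0$. The case $P_m-\nu>H+R$ is symmetric. ∎

Three choices of $m$ turn known pitch formulas into exact, structurally stable resonances.

— For three partials, $m=(1,1,0)$ gives the rule of [5], which uses only the two lowest. The third partial contributes the factors $J_0$ in (9), and changes the width but not the pitch.

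— For consecutive, uniformly shifted partials, $m=(1,\dots,1)$ gives $\omega_0+\Delta/(k+\frac{N-1}2)$, the formula of [7].

— Taking $m_j$ proportional to $n_j/\sigma_j^2$, with rational $\sigma_j^2$, gives

$$P_m=\frac{\sum_j n_j\omega_j/\sigma_j^2}{\sum_j n_j^2/\sigma_j^2},$$

the least-squares estimate of [4] for given harmonic numbers.

## 4 A Nonlinear Theory for the Whole Pitch-Shift Diagram

Equation (3) presupposes the harmonic numbers, and as a model of a limit cycle it requires weak forcing and small mistuning. We now let the full oscillating signal act through a phase response curve $Z$.

Put $\varphi_j=\omega_jt+\psi_j$, and let $\alpha_i=2\pi i/(2N-1)$ for $i=1,\dots,2N-1$. There are $4N-2$ cells $c=(i,\pm)$, so six for two partials. They obey

$$\dot\theta_c=\nu+K(\bar\theta-\theta_c)+\sqrt K\,Z_c(\theta_c)\,s_c(t)+e_c(t), \tag{12}$$

$$s_{i,\pm}=\pm a_1\cos(\varphi_1+\alpha_i)+a_2\cos(\varphi_2-\alpha_i)+\sum_{j=3}^Na_j\cos\big(\varphi_j+(j-1)\alpha_i\big).$$

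Here $\bar\theta$ is the mean phase, $Z_{i,+}(\theta)=Z(\theta)$ and $Z_{i,-}(\theta)=Z(\theta+\pi)$. This system has the form (2), and contains no harmonic number.

**Theorem 3.** *Fix $\nu>0$, $N\ge2$, an odd $Q\ge3$ and $\eta\in(0,1)$. Fix also upper bounds for all the $a_j$ and $\omega_j$, and a positive lower bound for $a_1a_2$. There are a smooth $Z$ and constants $K_0,e_0>0$ with the following property. For $K\ge K_0$, and for all phases, the network (12) is locked to $(\omega_1+\omega_2)/q$ whenever $q$ is odd, $3\le q\le Q$, and*

$$q-2+\eta\le\frac{\omega_1+\omega_2}{\nu}\le q-\eta. \tag{13}$$

*Proof.* Write $\omega=\omega_1+\omega_2$ and $h=\pi/\omega$.

*Choice of $Z$.* Choose $\delta>0$ and $0<\ell<\pi/2$ so small that, with $\nu_\pm=\nu\pm\delta$, condition (13) implies

$$\nu_-qh\ge\pi,\qquad \nu_+(q-2)h\le\pi-2\ell,\qquad \ell\le\nu_-h \tag{14}$$

for all $3\le q\le Q$. Let $\chi$ be a smooth function such that:

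- $\chi(\theta+\pi)=-\chi(\theta)$ and $|\chi|\le1$;
- $\chi=0$ on $[\ell,\pi-\ell]$;
- $\theta\chi(\theta)\ge0$ on $[-\ell,\ell]$, and $\chi(\pm\ell/2)=\pm1$.

Let $X$ be the primitive of $\chi$ with $X(\theta+\pi)=-X(\theta)$. Put $Z=(C+2GX)^{1/2}$, with $C$ large enough to make the radicand positive. Then $Z_cZ_c'=\pm G\chi$ for $c=(i,\pm)$.

Set $\gamma=Ga_1a_2$, and define $\tau\in(0,h/2)$ by $\gamma\sin\omega\tau=\nu_+$. We take $G$ so large that, for all admissible stimuli, $\tau$ exists and $8\nu_+\tau\le\ell$.

*Reduction to one equation.* The lags of the partials are the multiples $1,-1,2,\dots,N-1$ of $\alpha_i$. Modulo $2N-1$, these multipliers are nonzero and distinct, and no two of them, equal or not, sum to zero except $1$ and $-1$. Averaging over $i$ therefore gives

$$\langle s_{i,\pm}\rangle=0,\qquad\langle s_{i,\pm}^2\rangle=\tfrac12\sum_ja_j^2\pm a_1a_2\cos(\varphi_1+\varphi_2).$$

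Choose the origin of time so that $\cos(\varphi_1+\varphi_2)=\sin\omega t$. Over all the cells, $Z_c(\Theta)s_c$ then has mean zero, and $Z_cZ_c'(\Theta)s_c^2$ has mean $\gamma\chi(\Theta)\sin\omega t$.

For a Lipschitz function $\Theta(t)$, put

$$\theta_c=\Theta+K^{-1/2}Z_c(\Theta)s_c+K^{-1}\big[Z_cZ_c'(\Theta)s_c^2-\gamma\chi(\Theta)\sin\omega t\big].$$

Then $\bar\theta=\Theta$ and $\dot\theta_c=\dot\Theta+O(K^{-1/2})$. Taylor's formula gives

$$\sqrt KZ_c(\theta_c)s_c=\sqrt KZ_c(\Theta)s_c+Z_cZ_c'(\Theta)s_c^2+O(K^{-1/2}).$$

The coupling cancels the first two terms. The right side of (12), without $e_c$, is thus

$$\nu+\gamma\chi(\Theta)\sin\omega t+O(K^{-1/2}).$$

Take $e_0=\delta/2$ and $K$ large. By the Lemma, it suffices to find functions $\Theta^\pm$, with Lipschitz constants uniform over the admissible stimuli, such that $\Theta^\pm-\omega t/q$ are bounded and

$$\dot\Theta^-\le\nu_-+\gamma\chi(\Theta^-)\sin\omega t,\qquad \dot\Theta^+\ge\nu_++\gamma\chi(\Theta^+)\sin\omega t. \tag{15}$$

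Since $q$ is odd, (15) is invariant under $(t,\Theta)\mapsto(t+qh,\Theta+\pi)$. We need only construct each function on a time interval of length $qh$ over which it gains $\pi$.

*The lower barrier.* Starting from $\Theta^-(0)=0$, rise with slope $\nu_-$ to $\pi-\ell$. Wait there, and then rise with slope $\nu_-$ so as to reach $\pi$ at time $qh$. By (14) there is enough time, and the passages through $[0,\ell]$ and $[\pi-\ell,\pi]$ take place within $[0,h]$ and $[(q-1)h,qh]$ respectively. During these passages $\chi\ge0$ and $\sin\omega t\ge0$. At all other times $\chi=0$. The first inequality in (15) follows.

*The upper barrier.* Let $\Theta^+$ be linear between the following points.

| $t$ | $-2h+\tau$ | $-h-\tau$ | $-h+\tau$ | $-\tau$ | $\tau$ | $(q-2)h-\tau$ | $(q-2)h+\tau$ |
|---|---|---|---|---|---|---|---|
| $\Theta^+$ | $-\ell/2$ | $-\ell/2$ | $\ell/2$ | $\ell/2$ | $\ell$ | $\pi-\ell$ | $\pi-\ell/2$ |

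On the first and third segments the slope is zero and $\gamma\chi\sin\omega t\le-\nu_+$. The second, fourth and sixth segments lie within $\tau$ of a zero of $\sin\omega t$. There the right side of the second inequality in (15) is at most $2\nu_+$, while the slope is at least $\ell/(4\tau)\ge2\nu_+$. On the fifth segment $\chi=0$, and the slope is at least $\nu_+$ by (14).

Finally, $\tau\le h/8$ by (14), and $\tau$ is bounded away from zero over the admissible stimuli. The slopes are therefore uniformly bounded. ∎

The intervals (13) cover the range $\nu\le\omega_1+\omega_2\le Q\nu$, apart from gaps of length at most $2\eta\nu$ at the changes of harmonic number. The response is a sawtooth made of the lines (1), and within the stated bounds it does not depend on the amplitudes or phases.

The three-partial data of [3] analysed in [6] have $k=6,\dots,11$ and a fundamental of 200 Hz. Take $N=3$, $Q=23$, $\nu=18\omega_0/17$ and $\eta=1/72$. Condition (13) then holds for all six values of $k$ and all $|\Delta|\le3\omega_0/8$. One network of ten cells, with no parameter changed, follows all six predicted lines over at least $\pm75$ Hz.

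## 5 Discussion

The formula of González et al. is an exact and structurally stable property of simple networks, along pitch-shift lines that pass through the harmonic condition. The reason is that the lags cancel the collective response to each partial alone and to the difference tone, while the response to the sum of the two frequencies survives. Theorem 2 extends this selection to any number of partials and any rational weights. Agreement with the least-squares formula therefore does not by itself require a processor that performs a fit.

The results have definite limits. The lags are chosen, although small errors in them are tolerated. In Theorems 2 and 3 each partial has its own pattern of lags, so the partials must arrive through separate channels. For two partials this is natural when one is presented to each ear [17]. The ring of section 3.3 needs no separate channels, but its size must divide $2k+1$. The response curve of Theorem 3 is designed for its task, and global attraction relies on coupling that is linear in the phase differences. We have made no new fit to data and offer no evidence that the auditory system contains these networks. We do not know whether two cells can suffice.

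The theory can be tested on electronic oscillators like those used in [5,6]. One oscillator described by (3) should leave the line (1) as the shift is swept through zero, whereas three, driven in three phases, should remain on it.
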